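\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremBis}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\dee}{\mathrm{d}}

\title[A short proof of non-invariance under the 2D Euler flow]{A Short Proof of the Non-invariance of Gaussian Measures under the 2D Euler Flow}
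\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the two-dimensional incompressible Euler equations with Gaussian initial vorticity having independent Fourier coefficients, and give a short proof of the non-invariance criterion of Bedrossian and Latocca, including its quasi-invariant part.
We differentiate one product of three Fourier coefficients and read the resulting identity as a monotonicity formula along a lattice ray. Neither estimates on the flow nor Gaussian calculus are needed.
The same argument shows that a stationary law of finite mean energy with independent centered Fourier coefficients, Gaussian or not, is carried by shear flows or by eigenfunctions of the Laplacian.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

\subsection{The 2D Euler equations in vorticity form}

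The vorticity $\Omega$ of an ideal incompressible fluid on $\TT^2=(\RR/2\pi\ZZ)^2$ solves
\begin{equation}
    \label{eq.euler}
    \tag{E}
    \partial_t\Omega+u\cdot\nabla\Omega=0,\qquad u=\nabla^\perp\Delta^{-1}\Omega,
\end{equation}
where $\nabla^\perp=(-\partial_2,\partial_1)$.\footnote{The opposite sign in the Biot--Savart law reverses time and affects none of our statements.} All our function spaces consist of real distributions with mean zero. For $\sigma>1$, classical well-posedness \cite{Kat67,BCD11} provides a group $(\Phi_t)_{t\in\RR}$ of continuous maps of $H^\sigma(\TT^2)$ whose orbits are the solutions of~\eqref{eq.euler} in $\mathcal C^0(\RR,H^\sigma)$.

Spatial white noise is preserved by~\eqref{eq.euler} in a weak sense \cite{AC90,Fla18}. Bedrossian and Latocca \cite{BL26} asked whether smoother Gaussian measures can be preserved, and found an explicit criterion which rules this out. The purpose of this note is to prove their criterion by an elementary argument of about two pages.

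\subsection{Gaussian data, invariance and quasi-invariance}

Let $\ZZ^2_*=\ZZ^2\setminus\{0\}$, and let $\ZZ^2_+$ contain exactly one point of each pair $\{n,-n\}\subset\ZZ^2_*$. Take independent variables $g_n$, $n\in\ZZ^2_+$, whose real and imaginary parts are independent standard Gaussians, and put $g_{-n}=\bar g_n$. Given a real sequence with $a_{-n}=a_n$ and $\sum_n\langle n\rangle^{2\sigma}a_n^2<\infty$, we write $\mu_{(a_n)}$ for the law on $H^\sigma$ of
\[
    \sum_{n\in\ZZ^2_*}a_ng_ne^{in\cdot x}.
\]
These laws form the class $\mathcal M^\sigma$.

Set $\mu_t=(\Phi_t)_*\mu$. The measure $\mu$ is \emph{invariant} if $\mu_t=\mu$ for every $t$. The notion of quasi-invariance used in \cite{BL26} is the following quantitative one.

\begin{assumption}\label{assump.quasi}
For some $\eta>1$ and $\alpha>0$, all Borel sets $A$ and all times $t$ satisfy
\[
    \mu_t(A)\leqslant\mu(A)^{(1+|t|^\eta)^{-\alpha}}.
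\]
\end{assumption}

In \cite{BL26} one asks for $\eta>2$. Allowing $\eta>1$ only makes the results below stronger.

\subsection{Main results}

The criterion of \cite{BL26} involves the number
\begin{equation}
    \label{eq.gamma}
    \gamma_s=\frac1{(2\pi)^4}\sum_{n,q}a_n^2a_q^2\,\frac{(q\cdot n^\perp)^2}{2}\left(\frac1{|n|^2}-\frac1{|q|^2}\right)\beta_{n,q},
\end{equation}
where collinear pairs $(n,q)$ do not contribute and
\[
    \beta_{n,q}=\langle n\rangle^{2s}\Big(\frac1{|q|^2}-\frac1{|n+q|^2}\Big)+\langle q\rangle^{2s}\Big(\frac1{|n+q|^2}-\frac1{|n|^2}\Big)+\langle n+q\rangle^{2s}\Big(\frac1{|n|^2}-\frac1{|q|^2}\Big).
\]
Let $S=\{n:a_n\neq0\}$. As in \cite{EHS17,BL26}, a pair $(p,q)$ is \emph{non-degenerate} if $p$ and $q$ are not collinear and $|p|\neq|q|$.

\begin{theoremBis}\label{thm.main}
Let $\sigma>1$ and $\mu=\mu_{(a_n)}\in\mathcal M^\sigma$. If $S$ contains a non-degenerate pair, then $\mu$ does not satisfy Assumption~\ref{assump.quasi} and is not invariant under the flow of~\eqref{eq.euler}.

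In particular, this conclusion holds if $\sigma>3$ and $\gamma_s\neq0$ for some $s\in(0,\sigma-3)$.
\end{theoremBis}

The last sentence is the main theorem of \cite{BL26}.\footnote{We follow the statements and numbering of the arXiv version of July 2023, where this is Theorem~1.} To prove it, we first observe that Assumption~\ref{assump.quasi} is equivalent to invariance. Invariance implies that the product of the Fourier coefficients at $p$, $q$ and $-p-q$ has constant mean, which gives an identity between three variances. This identity keeps the variances bounded below along the ray $q,\,q+p,\,q+2p,\dots$, so they cannot be summable.

\begin{remark}
Theorem~\ref{thm.main} applies whenever $a_{(1,0)}a_{(1,1)}\neq0$. It therefore gives the non-invariance of the example in \cite[Theorem~3(ii)]{BL26} without computer assistance. It does not give the sign of $\gamma_s$.
\end{remark}

The proof uses so little that it extends to non-Gaussian laws and to weak solutions of finite energy, which are defined in Section~\ref{sec.energy}.

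\begin{theoremBis}[Classification at finite energy]\label{thm.energy}
Let $\mu$ be a probability measure on $H^{-1}(\TT^2)$ under which the Fourier coefficients $f_n$, $n\in\ZZ^2_+$, are independent and centered, and such that $\EE_\mu\|f\|_{H^{-1}}^2<\infty$. Let $S=\{n:\EE_\mu|f_n|^2>0\}$. The following are equivalent:
\begin{enumerate}
    \item[(i)] some random weak solution of~\eqref{eq.euler} has law $\mu$ at every time $t\geqslant0$;
    \item[(ii)] $S$ lies on a line through the origin or on a circle centered at the origin;
    \item[(iii)] $\mu$-almost every $f$ is a steady state.
\end{enumerate}
\end{theoremBis}

White noise belongs to $H^{-1-\varepsilon}$ for every $\varepsilon>0$, and is stationary for the notion of solution in \cite{Fla18}. In this sense the exponent $-1$ is sharp.

Theorem~\ref{thm.energy} yields the first conjecture of \cite{BL26}, in its formulation with Assumption~\ref{assump.quasi}. For $0<\sigma\leqslant1$ we let $\Phi_t$ be the Yudovich flow on $L^\infty$.

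\begin{corollary}\label{cor.conj}
Let $\sigma>0$. A measure $\mu\in\mathcal M^\sigma$ satisfies Assumption~\ref{assump.quasi} if and only if $S$ lies on a line through the origin or on a circle centered at the origin.
\end{corollary}

\begin{remark}
We make no claim about quasi-invariance in the qualitative sense $\mu_t\ll\mu\ll\mu_t$, which is not covered by the main theorem of \cite{BL26} either. Liu \cite[Theorem~2]{Liu26} treats it when $S$ lies in finitely many lines through the origin. See \cite{dSL26} for linear transport equations.
\end{remark}

\subsection{Related literature and comparison of the proofs}

\subsubsection{The proof of Bedrossian and Latocca}
In \cite{BL26}, $\gamma_s$ is the coefficient of $t^2$ in a short-time expansion of $\EE\|\Omega(t)\|_{H^s}^2$. The remainder is controlled by Bourgain's globalization argument \cite{Bou94}, commutator estimates and a Gr\"onwall inequality with random coefficients. The quasi-invariant case also needs upper and lower Gaussian tail bounds. We use only one time derivative of three Fourier coefficients, so none of these estimates arises. Our fourth-moment computation is a single-triad version of the pairing argument in \cite[Section~4]{BL26}.

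\subsubsection{Liu's classification}
The closest earlier work is that of Liu \cite{Liu26}, who proved for every $\sigma>0$ that $\mu\in\mathcal M^\sigma$ is invariant exactly when $S$ lies on a line through the origin or on a circle centered at the origin. This contains the invariant half of Theorem~\ref{thm.main}. The plan of deriving a relation on triads and playing it against the summability of the variances is already there.

Liu first identifies the conditional expectation of the nonlinearity with a Galerkin truncation, and proves that $S$ is closed under non-degenerate interactions. A finite-dimensional Liouville equation then shows that $a_n^{-2}$ is an affine function of $|n|^{-2}$ on each triad in $S$. Finally, this affine law is propagated to the set of all modes generated by a non-degenerate pair, and that set is shown to be infinite.

Two changes remove these steps. A cubic test function gives the triad relation directly, in a polynomial form which remains valid when variances vanish. Thus we need no conditioning, no densities and no separate closure statement. We then read the relation as the monotonicity of one explicit sequence, which replaces the affine law and the generated set. To our knowledge, this monotonicity argument, the reduction of Assumption~\ref{assump.quasi} to invariance, and the non-Gaussian and finite-energy statements are new.

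\subsubsection{Statistical hydrodynamics}
At a formal level the triad relation is classical. It is the rate of change of the triple correlation in quasi-normal closures \cite{Ors70}, and its vanishing is the detailed balance satisfied by Kraichnan's energy--enstrophy equilibria \cite{Kra67}; see also \cite{CFS81}. For Gaussian data at the initial time, the quasi-normal formula is exact.

\subsection{Plan of the paper}

Section~\ref{sec.prelim} writes~\eqref{eq.euler} in Fourier variables. Section~\ref{sec.main} deduces Theorem~\ref{thm.main} from two propositions, which are proved in Sections~\ref{sec.indep} and~\ref{sec.monotone}. Section~\ref{sec.energy}, which is not needed for Theorem~\ref{thm.main}, proves Theorem~\ref{thm.energy} and Corollary~\ref{cor.conj}.

\section{Preliminaries}\label{sec.prelim}

\subsection{Notation}

Frequencies range over $\ZZ^2_*$. We write $f=\sum_nf_ne^{in\cdot x}$, $n^\perp=(-n_2,n_1)$, $\langle n\rangle=(1+|n|^2)^{1/2}$ and
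\[
    \lambda_n=\frac1{|n|^2},\qquad v_n=\EE_\mu|f_n|^2,
\]
where $\EE_\mu$ is the expectation when $f$ has law $\mu$. Both sequences are even in $n$. For $\mu=\mu_{(a_n)}$ we have $v_n=2a_n^2$.

\subsection{The nonlinearity}

The $k$-th Fourier coefficient of $u\cdot\nabla\Omega$ is $\sum_{l+m=k}\lambda_l(m\cdot l^\perp)\Omega_l\Omega_m$. After symmetrizing in $(l,m)$, equation~\eqref{eq.euler} becomes
\begin{equation}
    \label{eq.modes}
    \Omega_k(t)=\Omega_k(0)-\int_0^tB_k(\Omega(\tau))\,\dee\tau,\qquad k\in\ZZ^2_*,
\end{equation}
with
\[
    B_k(f)=\sum_{l+m=k}c_{l,m}f_lf_m,\qquad c_{l,m}=\frac12(m\cdot l^\perp)(\lambda_l-\lambda_m).
\]
Note that $c_{l,m}=c_{m,l}=c_{-l,-m}$, and that $c_{l,m}\neq0$ exactly when $(l,m)$ is non-degenerate. If $l+m=k$, then $|m\cdot l^\perp|\leqslant|k|\min(|l|,|m|)$ and $\big||m|^2-|l|^2\big|\leqslant2|k|\max(|l|,|m|)$. Hence
\begin{equation}
    \label{eq.cbound}
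    |c_{l,m}|\leqslant|k|^2\sqrt{\lambda_l\lambda_m}.
\end{equation}

\section{Proof of Theorem~\ref{thm.main}}\label{sec.main}

The only information that we extract from the dynamics is the following identity.

\begin{prop}\label{prop.triad}
Let $\sigma>1$ and let $\mu\in\mathcal M^\sigma$ be invariant. For all non-collinear $p,q\in\ZZ^2_*$,
\begin{equation}
    \label{eq.triad}
    (\lambda_p-\lambda_q)v_pv_q+(\lambda_q-\lambda_{p+q})v_qv_{p+q}+(\lambda_{p+q}-\lambda_p)v_{p+q}v_p=0.
\end{equation}
\end{prop}

This identity prevents the variances from decaying.

\begin{prop}\label{prop.ray}
Let $(v_n)$ be a nonnegative sequence satisfying~\eqref{eq.triad} for all non-collinear pairs. Let $p,q$ be non-collinear, with $v_p>0$, $|p|<|q|$ and $p\cdot q\geqslant0$. Then
\[
    v_{q+jp}\geqslant\Big(1-\frac{|p|^2}{|q|^2}\Big)v_q\qquad\text{for every integer }j\geqslant0.
\]
\end{prop}

The quasi-invariant case requires no separate analysis, by the next lemma.

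\begin{lemma}\label{lem.quasi}
A probability measure satisfies Assumption~\ref{assump.quasi} if and only if it is invariant.
\end{lemma}

\begin{proof}
Invariance implies the assumption, since $x\leqslant x^\theta$ for $x\in[0,1]$ and $\theta\in(0,1]$.

Conversely, fix $h$ and let $\theta=(1+|h|^\eta)^{-\alpha}$. For $x\in[0,1]$, Bernoulli's inequality used twice gives
\[
    x^\theta\leqslant\theta x+1-\theta\leqslant x+\alpha|h|^\eta.
\]
Applying the assumption to a Borel set $A$ and to its complement, we get $|\mu_h(A)-\mu(A)|\leqslant\alpha|h|^\eta$. Replace $A$ by $\Phi_t^{-1}(A)$. Since $\Phi_{t+h}=\Phi_t\circ\Phi_h$, this yields
\[
    |\mu_{t+h}(A)-\mu_t(A)|\leqslant\alpha|h|^\eta.
\]
As $\eta>1$, the function $t\mapsto\mu_t(A)$ has derivative zero everywhere, and so it is constant.
\end{proof}

We now prove the theorem, leaving the two propositions for the next two sections.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
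By Lemma~\ref{lem.quasi}, it suffices to show that $\mu$ is not invariant. Suppose that it is, and let $p,q\in S$ be a non-degenerate pair. Exchanging $p$ and $q$, and then replacing $p$ by $-p$ if needed, we may assume that $|p|<|q|$ and $p\cdot q\geqslant0$. By Propositions~\ref{prop.triad} and~\ref{prop.ray}, the numbers $v_{q+jp}$, $j\geqslant0$, are bounded below by a positive constant. This contradicts $\sum_nv_n<\infty$.

Finally, if $\gamma_s\neq0$, then some term of~\eqref{eq.gamma} is nonzero. Its indices $(n,q)$ form a non-degenerate pair in $S$.
\end{proof}

\section{The independence argument}\label{sec.indep}

In this section we prove Proposition~\ref{prop.triad}. Apart from invariance, the only properties of $\mu$ that we use are these:
\begin{equation}
    \label{eq.hyp}
    \text{the $f_n$, $n\in\ZZ^2_+$, are independent and centered, and }\ \sum_n\lambda_nv_n<\infty.
\end{equation}

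\begin{lemma}\label{lem.moment}
Assume~\eqref{eq.hyp}. Let $p,q$ be non-collinear and $k=-p-q$. Then $B_k(f)f_pf_q$ is $\mu$-integrable and
\[
    \EE_\mu\big[B_k(f)f_pf_q\big]=(q\cdot p^\perp)(\lambda_p-\lambda_q)v_pv_q.
\]
\end{lemma}

\begin{proof}
Only non-collinear pairs $(l,m)$ contribute to $B_k$. For these, independence gives $\EE_\mu|f_lf_m|^2=v_lv_m$, and likewise $\EE_\mu|f_pf_q|^2=v_pv_q$. By~\eqref{eq.cbound} and the Cauchy--Schwarz inequality,
\[
    \sum_{l+m=k}|c_{l,m}|\,\EE_\mu|f_lf_mf_pf_q|\leqslant|k|^2\sqrt{v_pv_q}\,\sum_n\lambda_nv_n<\infty,
\]
so we may take expectations term by term.

If neither $l$ nor $m$ equals $\pm p$, then the centered variable $f_p$ is independent of the integrable variable $f_lf_mf_q$, and the term has mean zero. The same holds with $p$ and $q$ exchanged. In the remaining terms, one of $l,m$ is $\pm p$ and the other is $\pm q$. Since $l+m=-p-q$ and $p,q$ are linearly independent, $(l,m)$ is $(-p,-q)$ or $(-q,-p)$. Each of these two terms contributes $c_{p,q}v_pv_q$.
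\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.triad}]
Let $k=-p-q$, and set
\[
    F(f)=f_pf_qf_k,\qquad G(f)=B_k(f)f_pf_q+B_p(f)f_qf_k+B_q(f)f_kf_p.
\]
Since $q\cdot p^\perp=k\cdot q^\perp=p\cdot k^\perp\neq0$, the three frequencies are pairwise non-collinear. Thus $F$ is $\mu$-integrable by independence, and $G$ by Lemma~\ref{lem.moment}.

Let $\Omega(t)$ be the solution whose initial value has law $\mu$. Its Fourier coefficients are continuous in $t$, hence jointly measurable in $t$ and the random parameter. By~\eqref{eq.modes} and the product rule,
\[
    F(\Omega(1))-F(\Omega(0))=-\int_0^1G(\Omega(t))\,\dee t.
\]
Every $\Omega(t)$ has law $\mu$, so taking expectations and using Fubini's theorem gives $\EE_\mu G=0$. By Lemma~\ref{lem.moment}, applied to the three terms of $G$, this reads
\[
    (q\cdot p^\perp)\big[(\lambda_p-\lambda_q)v_pv_q+(\lambda_q-\lambda_k)v_qv_k+(\lambda_k-\lambda_p)v_kv_p\big]=0.
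\]
As $\lambda_k=\lambda_{p+q}$ and $v_k=v_{p+q}$, we obtain~\eqref{eq.triad}.
\end{proof}

\section{The monotonicity argument}\label{sec.monotone}

\begin{proof}[Proof of Proposition~\ref{prop.ray}]
For $j\geqslant0$, let
\[
    q_j=q+jp,\qquad w_j=(\lambda_p-\lambda_{q_j})v_{q_j}.
\]
No $q_j$ is collinear with $p$, and $|q_j|$ is increasing because $p\cdot q\geqslant0$. Identity~\eqref{eq.triad} for the pair $(p,q_j)$ says that
\[
    v_p\,(w_{j+1}-w_j)=(\lambda_{q_j}-\lambda_{q_{j+1}})\,v_{q_j}v_{q_{j+1}}\geqslant0.
\]
Since $v_p>0$, the sequence $(w_j)$ is nondecreasing. Therefore
\[
    \lambda_pv_{q_j}\geqslant w_j\geqslant w_0=(\lambda_p-\lambda_q)v_q,
\]
and it remains to divide by $\lambda_p$.
\end{proof}

The proof of Theorem~\ref{thm.main} is now complete.

\section{Classification at finite energy}\label{sec.energy}

By~\eqref{eq.cbound}, $|B_k(f)|\leqslant|k|^2\sum_n\lambda_n|f_n|^2$, so $B_k$ is a continuous quadratic form on $H^{-1}$. By density, it is the $k$-th Fourier coefficient of $\operatorname{curl}\operatorname{div}(u\otimes u)$, where $u=\nabla^\perp\Delta^{-1}f\in L^2$.

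A \emph{weak solution} is a map $\Omega:[0,\infty)\to H^{-1}$ which is locally square integrable and satisfies~\eqref{eq.modes} for all $t\geqslant0$. A \emph{random weak solution} is an $H^{-1}$-valued process almost all of whose paths are weak solutions. A \emph{steady state} is an $f$ with $B_k(f)=0$ for all $k$.

\subsection{Proof of Theorem~\ref{thm.energy}}

Assume (i). The measure $\mu$ satisfies~\eqref{eq.hyp}, and the Fourier coefficients of a weak solution are absolutely continuous in time. The proof in Section~\ref{sec.indep} therefore applies without change, and~\eqref{eq.triad} holds.

Suppose that $S$ contains a non-degenerate pair $(p,q)$, normalized as before so that $|p|<|q|$ and $p\cdot q\geqslant0$. For each $j\geqslant1$, the pair $(q,q+jp)$ also satisfies the hypotheses of Proposition~\ref{prop.ray}. Using that proposition for this pair and then for $(p,q)$, we find for all $i,j\geqslant1$ that
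\[
    v_{iq+jp}\geqslant\Big(1-\frac{|q|^2}{|q+jp|^2}\Big)v_{q+jp}\geqslant\Big(1-\frac{|q|^2}{|q+p|^2}\Big)\Big(1-\frac{|p|^2}{|q|^2}\Big)v_q=:\delta>0.
\]
The points $iq+jp$ are distinct and have length at most $(i+j)|q|$. Hence
\[
    \sum_n\lambda_nv_n\geqslant\frac{\delta}{|q|^2}\sum_{i,j\geqslant1}\frac1{(i+j)^2}=\infty,
\]
a contradiction.

Thus any two non-collinear points of $S$ have the same length. If $S$ does not lie on a line through the origin, pick non-collinear $p,q\in S$. Every $n\in S$ is non-collinear with at least one of them, so $|n|=|p|=|q|$. This proves (ii).

Assume (ii). Then $c_{l,m}=0$ for all $l,m\in S$, while $f_n=0$ almost surely for $n\notin S$. This gives (iii). Finally, (iii) implies (i) by taking solutions which are constant in time. \qed

\subsection{Proof of Corollary~\ref{cor.conj}}

We first recall the flow for $0<\sigma\leqslant1$. By Yudovich's theorem \cite{Yud63}, each $f\in L^\infty$ launches a unique global bounded weak solution $\Phi_tf$, and $\Phi_t$ is continuous for the $H^{-1}$ topology on each closed ball of $L^\infty$. These balls are compact in $H^{-1}$, so $(\Phi_t)$ is a group of Borel maps of the Borel set $L^\infty\subset H^{-1}$. Assumption~\ref{assump.quasi} is understood for Borel subsets of this set.

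Moreover $\mu(L^\infty)=1$. Indeed, $\langle\nabla\rangle^\sigma f(x)$ is a centered Gaussian variable with finite variance independent of $x$. Hence $\langle\nabla\rangle^\sigma f\in L^r$ almost surely for every finite $r$, and the Sobolev embedding applies once $r>2/\sigma$.

Now let $\sigma>0$ be arbitrary. Lemma~\ref{lem.quasi} uses only measurability and the group property. If $\mu$ satisfies Assumption~\ref{assump.quasi}, it is therefore invariant, and Theorem~\ref{thm.energy} gives the condition on $S$. Conversely, under that condition almost every $f$ is a steady state. Then $\Phi_tf=f$ by uniqueness, so $\mu$ is invariant and satisfies Assumption~\ref{assump.quasi}. \qed

\end{document}
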